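\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newcounter{theorem}
\theoremstyle{plain}
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\dimnuc}{\dim_{\mathrm{nuc}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ii}{\mathrm{i}}

\title{Nuclearity and products of amenable unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A unital separable $\mathcal O_\infty$-stable $C^*$-algebra is shown to be nuclear if and only if the identity component of its unitary group, in the norm topology, is a product of two amenable subgroups. The same holds for simple $\mathcal Z$-stable algebras. More generally, nuclear dimension at most $n$ yields a product of $n+1$ amenable subgroups. For the converse we prove that a von Neumann algebra which is the linear sum of finitely many injective subalgebras is injective.
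\end{abstract}
\maketitle

\section*{Introduction}
\renewcommand*{\thetheorem}{\Alph{theorem}}

Amenability of an operator algebra is reflected in its unitary group, provided that the group carries a weak enough topology. De la Harpe characterised injective von Neumann algebras in this way \cite{dlH}, and Paterson showed that a unital $C^*$-algebra $A$ is nuclear exactly when its unitary group $U(A)$ is amenable in the weak topology \cite{Pa}.

The topology on $U(A)$ that matters in $K$-theory and classification is the norm topology, and there the correspondence breaks down. Norm amenability of the identity component $U_0(A)$ still implies that $A$ is nuclear, but it also produces a tracial state on $A$. So it fails for every unital purely infinite algebra, nuclear or not. Alekseev, Schmidt and Thom studied which unitary groups are norm amenable, and proved amenability for a large class of stably finite classifiable algebras \cite{AST}. For properly infinite nuclear algebras, Ozawa obtained a substitute by passing to the semigroup of isometries, which he showed to be right amenable \cite{Oz}.

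This leaves the problem of finding an amenability property of the norm topological group $U_0(A)$ itself that detects nuclearity in the absence of traces. We have not seen the problem posed formally, but it is what remains of the norm version of Paterson's theorem once the tracial obstruction is taken into account. Our first theorem solves it for the two standard classes of regular $C^*$-algebras. From now on all groups of unitaries carry the norm topology, and $G_0G_1$ denotes the set of products $g_0g_1$ with $g_i\in G_i$. No closure is taken.

\begin{thm}\label{ThmA}
Let $A$ be a unital separable $C^*$-algebra which is either $\mathcal O_\infty$-stable, or simple and $\mathcal Z$-stable. The following are equivalent:
\begin{enumerate}[(i)]
\item $A$ is nuclear;
\item $U_0(A)=G_0G_1$ for two closed amenable subgroups $G_0,G_1$;
\item there are amenable subgroups $G_0,G_1\subseteq U(A)$ such that $G_0G_1$ is non-meagre in $U(A)$.
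\end{enumerate}
\end{thm}

Consequently an arbitrary unital separable $C^*$-algebra $A$ is nuclear if and only if $U_0(A\otimes\mathcal O_\infty)$ is a product of two amenable subgroups. One subgroup is never enough here, as there is no tracial state. We do not know whether the tensor factor can be omitted; see Problem~\ref{p:general}.

The number two comes from the nuclear dimension of Winter and Zacharias \cite{WZ2}. Nuclear dimension is a local notion: the finite dimensional algebras witnessing it change with the finite set to be approximated. We show that it nevertheless gives an exact factorisation of the whole group.

\begin{thm}\label{ThmB}
Let $A$ be a unital separable $C^*$-algebra with $\dimnuc A\le n<\infty$. There are unital $C^*$-subalgebras $B_0,\dots,B_n\subseteq A$ such that each $U_0(B_i)$ is amenable and
\[
U_0(A)=U_0(B_0)\,U_0(B_1)\cdots U_0(B_n).
\]
If $A$ has real rank zero, then the $B_i$ can be chosen to be AF.
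\end{thm}

For example, $U(\mathcal O_2)$ is the product of two copies of the unitary group of the universal UHF algebra (Corollary~\ref{c:O2}). The closest earlier results are the local decompositions of Willett \cite{Wi} and of Jaime and Willett \cite{JW}. They show in particular that in a unital algebra of nuclear dimension one and real rank zero, each finite set lies approximately in the sum of two finite dimensional subalgebras, which depend on the set.

The nuclear algebras in Theorem~\ref{ThmA} have nuclear dimension at most one, by \cite{BGSW} in the $\mathcal O_\infty$-stable case and by \cite{CETWW} in the simple case. So Theorem~\ref{ThmB} gives (i)$\Rightarrow$(ii). The recent preprint \cite{OAI} gives the same bound for all separable nuclear $\mathcal Z$-stable algebras, and with that result Theorem~\ref{ThmA} extends to all unital separable $\mathcal Z$-stable algebras. The opposite implication needs no regularity.

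\begin{thm}\label{ThmC}
Let $A$ be a unital separable $C^*$-algebra. If $G_0G_1$ is non-meagre in $U(A)$ for some amenable subgroups $G_0,G_1\subseteq U(A)$, then $A$ is nuclear.
\end{thm}

The hypothesis makes $A$ the closed span of products of elements of two nuclear subalgebras, but that alone says very little: every unital separable properly infinite algebra is a product of two copies of $\mathcal O_\infty$ (Example~\ref{e:product}). Sums of subalgebras are much more rigid than products, and our last theorem is the reason that Theorem~\ref{ThmC} holds.

\begin{thm}\label{ThmD}
\begin{enumerate}[(i)]
\item If a von Neumann algebra is the linear sum of finitely many injective von Neumann subalgebras, then it is injective.
\item If a $C^*$-algebra is the linear sum of finitely many nuclear $C^*$-subalgebras, then it is nuclear.
\end{enumerate}
\end{thm}

The sums here are sums of vector spaces. We assume nothing about matrix norms or positivity of the decompositions, and the subalgebras need not be ranges of conditional expectations.

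\subsection*{\sc Discussion of methods}\hfill

Approximations witnessing $\dimnuc A\le n$ provide almost central positive contractions $h_0,\dots,h_n$ with sum close to $1$. For $a$ in a given finite set, $h_ia$ lies close to the image of a cone over a finite dimensional algebra. To prove Theorem~\ref{ThmB} we collect cones of colour $i$, from better and better approximations, into one subalgebra $B_i$. At each step we perturb the algebra built so far until it multiplies the new cone into itself, and then adjoin the cone. The commutative model is the construction of the inner functions in Kolmogorov's superposition theorem, in the form given by Ostrand \cite{Os}. The perturbation uses the stability theorems of Eilers, Loring and Pedersen \cite{ELP}, which rest on Lin's theorem on almost commuting matrices \cite{Lin}.

Adjoining a cone extends the unitary group by a path group, and path groups are amenable by a theorem of Malliavin and Malliavin \cite{MM}. Their theorem is also the source of amenability in \cite{AST}. This material is set up in Sections~\ref{S1} and~\ref{S2}, and the algebras $B_i$ are built in Section~\ref{S3}.

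Approximate factorisations of unitaries along almost central elements appear in \cite{Ph} and \cite{Wi}. In Section~\ref{S4} we obtain exact ones. Since the $h_i$ are asymptotically central, the derivative of the product map $\prod_iU_0(B_i)\to U_0(A)$ is uniformly surjective at every point, and Newton's method applies.

Section~\ref{S5} proves Theorem~\ref{ThmD}. Injectivity of a finite von Neumann algebra can be tested on the norms of the tensors $\sum_ju_j\otimes\overline{u_j}$, with $u_j$ unitary \cite{Co,Ha}. In this test each $u_j$ can be decomposed separately, which is why a linear hypothesis suffices. We remove constants by taking powers and treat type III through the continuous decomposition, as in the work of Haagerup \cite{Ha} and Pisier \cite{Pi}. In Section~\ref{S6}, a category argument in the style of Effros \cite{Ef} turns a product of two groups into a sum of two algebras, giving Theorems~\ref{ThmC} and~\ref{ThmA}.

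\numberwithin{theorem}{section}

\section{Amenable groups of unitaries}\label{S1}

A topological group is \emph{amenable} if each of its jointly continuous affine actions on a non-empty compact convex subset of a Hausdorff locally convex space has a fixed point. Equivalently, there is an invariant mean on the bounded right uniformly continuous functions. Compact groups are amenable. The following facts are immediate from the fixed point formulation.
\begin{enumerate}[({A}1)]
\item If $G$ is amenable and $G\to H$ is a continuous homomorphism with dense range, then $H$ is amenable.
\item If an increasing union of amenable subgroups is dense in $G$, then $G$ is amenable.
\item If $G=PH$, where $P$ and $H$ are amenable subgroups and $P$ is normal, then $G$ is amenable.
\end{enumerate}

We need one deeper example.

\begin{thm}[{\cite{MM}; see also \cite{Pe}}]\label{t:MM}
Let $K$ be a compact connected Lie group. The group of continuous paths $f\colon[0,1]\to K$ with $f(0)=1$ is amenable in the topology of uniform convergence.\footnote{The theorem is also quoted for the group of all continuous paths. That version implies this one: push an invariant mean forward along $f\mapsto ff(0)^{-1}$.}
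\end{thm}

We use the following consequences of the work of Connes, Choi--Effros and Effros--Lance; see \cite{Co} and \cite[Sections~3.8 and~9.3]{BO}. A $C^*$-algebra $B$ is nuclear if and only if $B^{**}$ is injective. A von Neumann algebra $N\subseteq B(H)$ is injective if and only if $N'$ is, and in this case
\begin{equation}\label{eq:semidiscrete}
\Big\|\sum_jb_jy_j\Big\|\le\Big\|\sum_jb_j\otimes y_j\Big\|_{\min},\qquad b_j\in N,\ y_j\in N'.
\end{equation}
Injectivity passes to weak closures of directed unions and to crossed products by $\mathbb R$.

The next lemma is well known.

\begin{lemma}\label{l:nuclear}
If $G$ is an amenable group of unitaries in a unital $C^*$-algebra, then the $C^*$-subalgebra $B$ generated by $G$ is nuclear and has a tracial state.
\end{lemma}
\begin{proof}
Let $B\subseteq B(H)$ be the universal representation. The unital completely positive maps $\Phi\colon B(H)\to B(H)$ that fix $B'$ pointwise form a non-empty convex set, compact in the point-ultraweak topology. The group $G$ acts continuously on it by $g\cdot\Phi=\operatorname{Ad}g\circ\Phi$, and a fixed point is a conditional expectation onto $B'$. So $B'$ is injective, and hence so is $B''=B^{**}$. A state fixed by the conjugation action of $G$ is tracial, since $G$ spans a dense subspace of $B$.
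\end{proof}

\section{One-dimensional building blocks}\label{S2}

A \emph{one-dimensional noncommutative CW complex} is a $C^*$-algebra
\begin{equation}\label{eq:nccw}
D=\{(x,g)\in E_0\oplus C([0,1],E_1): g(0)=\alpha_0(x),\ g(1)=\alpha_1(x)\},
\end{equation}
where $E_0$ and $E_1$ are finite dimensional and $\alpha_0,\alpha_1\colon E_0\to E_1$ are unital $^*$-homomorphisms. We call $E_0$ the vertex algebra and $E_1$ the edge algebra. The zero algebra is allowed as a finite dimensional algebra, so taking $E_1=0$ gives $D=E_0$. A \emph{two-dimensional} complex is an algebra
\[
\{(y,g)\in D\oplus C([0,1]^2,E_2): g|_{\partial[0,1]^2}=\beta(y)\},
\]
where $D$ is a one-dimensional complex, $E_2$ is finite dimensional, and $\beta\colon D\to C(\partial[0,1]^2,E_2)$ is a unital $^*$-homomorphism.

\begin{definition}
A \emph{block} is a one-dimensional noncommutative CW complex whose unitary group is connected and amenable.
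\end{definition}

Finite dimensional algebras are blocks. New blocks arise as mapping cylinders. If $\pi\colon D\to F$ is a unital $^*$-homomorphism, put
\[
Z_\pi=\{(d,f)\in D\oplus C([0,1],F): f(0)=\pi(d)\},
\]
and let $\iota\colon D\to Z_\pi$ be the embedding $\iota(d)=(d,\pi(d))$, with constant second entry. As a vector space, $Z_\pi$ is the direct sum of $\iota(D)$ and the ideal $C_0((0,1])\otimes F$.

\begin{lemma}\label{l:cylinder}
If $D$ is a block and $F$ is finite dimensional, then $Z_\pi$ is a block.
\end{lemma}
\begin{proof}
Write $D$ as in \eqref{eq:nccw}. Each irreducible representation of $D$ factors through $E_0$ or through evaluation at a point of $(0,1)$. After subdividing $[0,1]$ at finitely many points, we may therefore assume that $\pi$ factors through the vertex algebra. Then $Z_\pi$ is a one-dimensional complex with vertex algebra $E_0\oplus F$ and edge algebra $E_1\oplus F$.

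The unitaries of the form $(1,f)$ make up a normal subgroup $P$ of $U(Z_\pi)$. It is the group of paths in $U(F)$ starting at $1$, so it is connected, and it is amenable by Theorem~\ref{t:MM}. Since $U(Z_\pi)=P\,\iota(U(D))$, this group is connected, and it is amenable by (A3).
\end{proof}

\begin{lemma}\label{l:limit}
Let $B$ be a quotient of an inductive limit of a sequence of blocks with unital connecting maps. Then $U_0(B)$ is amenable.
\end{lemma}
\begin{proof}
The images of the unitary groups of the blocks form an increasing sequence of subgroups of $U_0(B)$, each amenable by (A1). Their union is dense, because $U_0(B)$ is generated by exponentials of self-adjoint elements, and these elements can be approximated from the blocks. Now apply (A2).
\end{proof}

The perturbation theory that we need is due to Eilers, Loring and Pedersen.

\begin{thm}[{\cite[Theorem~6.2.2 and Corollary~8.2.2]{ELP}}]\label{t:ELP}\hfill
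\begin{enumerate}[(i)]
\item A one-dimensional noncommutative CW complex $D$ is semiprojective. In particular, for any $C^*$-algebras $C_k$, every $^*$-homomorphism $D\to\prod_kC_k/\bigoplus_kC_k$ lifts to a $^*$-homomorphism into $\prod_kC_k$.
\item If $C$ is a two-dimensional noncommutative CW complex and the ordered group $K_0(C)$ has no non-zero infinitesimals, then every $^*$-homomorphism $C\to\prod_kM_{r_k}/\bigoplus_kM_{r_k}$ lifts to a $^*$-homomorphism into $\prod_kM_{r_k}$.
\end{enumerate}
\end{thm}

We abbreviate completely positive and contractive to \emph{cpc}. A cpc map has \emph{order zero} if it preserves orthogonality of positive elements. Write $t$ for the identity function on $(0,1]$. By \cite{WZ1}, the cpc order zero maps $\sigma\colon D\to F$ are exactly the maps $\sigma(d)=\rho(t\otimes d)$, where $\rho\colon C_0((0,1])\otimes D\to F$ is a $^*$-homomorphism. If $D$ is unital and $F$ is finite dimensional, then $\sigma=e\,\pi(\cdot)$. Here $e=\sigma(1)$, and $\pi\colon D\to F$ is a $^*$-homomorphism whose range commutes with $e$ and for which $\pi(1)$ is the support projection of $e$.

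A sequence of cpc maps $\psi_k\colon D\to F_k$ is \emph{asymptotically order zero} if the induced map into $\prod_kF_k/\bigoplus_kF_k$ has order zero.

\begin{lemma}\label{l:lift}
Let $D$ be a block, and let $\psi_k\colon D\to F_k$ be an asymptotically order zero sequence of cpc maps into finite dimensional $C^*$-algebras. There are cpc order zero maps $\sigma_k\colon D\to F_k$ with $\|\sigma_k(d)-\psi_k(d)\|\to0$ for all $d\in D$.
\end{lemma}
\begin{proof}
Write $D$ as in \eqref{eq:nccw}, and let $C$ be the unitisation of $C_0((0,1])\otimes D$. An element of $C$ is a path $s\mapsto(x(s),g(s,\cdot))$ in $D$ which is scalar at $s=0$. The pairs $(x,g(1,\cdot))$ form a one-dimensional complex with vertex algebra $\mathbb C\oplus E_0$ and edge algebra $E_0\oplus E_1$. Such a pair prescribes $g$ on the boundary of $[0,1]^2$, and there is no further constraint on $g$. So $C$ is a two-dimensional complex. As cones are contractible, $K_0(C)=\mathbb Z$ with the usual order. Theorem~\ref{t:ELP}(ii) now proves the lemma when the $F_k$ are matrix algebras.

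For the general case, fix a dense sequence $(d_l)$ in the unit ball of $D$, and measure the distance between cpc maps by $\sup_l2^{-l}\|\sigma(d_l)-\sigma'(d_l)\|$. The distance from $\psi_k$ to the cpc order zero maps is the maximum of the corresponding distances for its components in the simple summands of $F_k$. Choose for each $k$ a summand attaining this maximum, and apply the previous paragraph to these components.
\end{proof}

\section{Nesting the approximations}\label{S3}

Recall from \cite{WZ2} that a separable $C^*$-algebra $A$ has $\dimnuc A\le n$ if there are finite dimensional algebras $F_k^{(i)}$, cpc maps $\psi_k^{(i)}\colon A\to F_k^{(i)}$ and cpc order zero maps $\eta_k^{(i)}\colon F_k^{(i)}\to A$, for $0\le i\le n$ and $k\in\mathbb N$, such that
\begin{equation}\label{eq:dimnuc}
\sum_{i=0}^n\eta_k^{(i)}\psi_k^{(i)}(a)\to a,\qquad a\in A.
\end{equation}
By \cite[Proposition~3.2]{WZ2}, each sequence $(\psi_k^{(i)})_k$ can be taken to be asymptotically order zero.

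Suppose that $A$ is unital, and put $h_k^{(i)}=\eta_k^{(i)}\psi_k^{(i)}(1)$. Then
\begin{equation}\label{eq:central}
\|[h_k^{(i)},a]\|\to0\quad\text{and}\quad\|\eta_k^{(i)}\psi_k^{(i)}(a)-h_k^{(i)}a\|\to0,\qquad a\in A.
\end{equation}
Indeed, let $A_\infty=\ell^\infty(A)/c_0(A)$, represented faithfully and unitally on a Hilbert space. The map $A\to A_\infty$ induced by $(\eta_k^{(i)}\psi_k^{(i)})_k$ is dominated in the completely positive order by the inclusion. By Arveson's Radon--Nikodym theorem \cite[Theorem~1.4.2]{Ar}, it is multiplication by an operator commuting with $A$. Evaluating at $1$ identifies this operator and gives \eqref{eq:central}.

The next lemma deals with one colour, and adjoins one cone.

\begin{lemma}\label{l:step}
Let $A$ be a unital $C^*$-algebra, let $D$ be a block, and let $\gamma\colon D\to A$ be a unital $^*$-homomorphism. Let $\psi_k\colon A\to F_k$ be an asymptotically order zero sequence of cpc maps into finite dimensional algebras, and let $\eta_k\colon F_k\to A$ be cpc order zero maps. Suppose that $h_k=\eta_k\psi_k(1)$ satisfies \eqref{eq:central}.

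Let $\mathcal E\subseteq D$ and $\mathcal F\subseteq A$ be finite and let $\epsilon>0$. Then for all large $k$ there are a unital $^*$-homomorphism $\pi$ from $D$ to a finite dimensional algebra, and a unital $^*$-homomorphism $\gamma'\colon Z_\pi\to A$, such that
\begin{enumerate}[(a)]
\item $\|\gamma'\iota(d)-\gamma(d)\|<\epsilon$ for $d\in\mathcal E$;
\item $\dist(h_ka,\gamma'(Z_\pi))<\epsilon$ for $a\in\mathcal F$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\mathcal F$ consists of contractions. Fix $\delta\in(0,1)$ with $2\sqrt\delta+\delta<\epsilon$. Lemma~\ref{l:lift} gives cpc order zero maps $\sigma_k=e_k\pi_k(\cdot)\colon D\to F_k$ with $\|\sigma_k(d)-\psi_k\gamma(d)\|\to0$ for all $d$. In particular $\|e_k-\psi_k(1)\|\to0$. Let $p_k$ be the spectral projection of $e_k$ for $[\delta,1]$. It commutes with $\pi_k(D)$, so
\[
\pi_k'=p_k\pi_k(\cdot)\colon D\to F_k':=p_kF_kp_k
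\]
is a unital $^*$-homomorphism. Let $\rho_k\colon C_0((0,1])\otimes F_k\to A$ be the $^*$-homomorphism corresponding to $\eta_k$.

We first show that for $d\in D$ and $g\in C_0((0,1])$,
\begin{equation}\label{eq:multiplier}
\|\gamma(d)\rho_k(g\otimes p_k)-\rho_k(g\otimes\pi_k'(d))\|\to0.
\end{equation}
By \eqref{eq:central} and the choice of $\sigma_k$,
\[
\|\gamma(d)\rho_k(t\otimes e_k)-\rho_k(t\otimes\pi_k(d)e_k)\|\to0.
\]
Let $z_k$ be the inverse of $e_kp_k$ in $F_k'$, so that $\|z_k\|\le1/\delta$. Multiplying on the right by $\rho_k(f\otimes z_k)$, for $f\in C_0((0,1])$, gives \eqref{eq:multiplier} with $g=tf$. These functions are dense in $C_0((0,1])$, so \eqref{eq:multiplier} holds in general. Taking adjoints gives the same statement with $\gamma(d)$ on the right.

Next we make this relation exact for functions supported in $[\delta,1]$. Let $C_k$ be the set of pairs $(a,x)\in A\oplus F_k'$ such that
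\begin{equation}\label{eq:Ck}
a\rho_k(f\otimes y)=\rho_k(f\otimes xy)\quad\text{and}\quad\rho_k(f\otimes y)a=\rho_k(f\otimes yx)
\end{equation}
for all $f\in C_0((\delta,1])$ and $y\in F_k'$. It is a unital $C^*$-subalgebra of $A\oplus F_k'$. Fix a positive contraction $g\in C_0((0,1])$ equal to $1$ on $[\delta,1]$, put $g_k=\rho_k(g\otimes p_k)$, and define
\[
a_k(d)=(1-g_k)\gamma(d)(1-g_k)+\rho_k\big((2g-g^2)\otimes\pi_k'(d)\big),\qquad d\in D.
\]
For $f$ and $y$ as in \eqref{eq:Ck}, the element $1-g_k$ annihilates $\rho_k(f\otimes y)$ on both sides, and $(2g-g^2)f=f$. Hence $(a_k(d),\pi_k'(d))\in C_k$. Expanding the first term and using \eqref{eq:multiplier} shows that $a_k(d)\to\gamma(d)$. Therefore $d\mapsto(a_k(d),\pi_k'(d))_k$ defines a unital $^*$-homomorphism $D\to\prod_kC_k/\bigoplus_kC_k$. By Theorem~\ref{t:ELP}(i) it lifts to $^*$-homomorphisms
\[
(\gamma_k,\pi_k'')\colon D\to C_k.
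\]
These are unital for large $k$, and $\gamma_k(d)\to\gamma(d)$ for all $d\in D$.

For such $k$ take $\pi=\pi_k''\colon D\to F_k'$, and parametrise the cylinder $Z_\pi$ by $[\delta,1]$ in place of $[0,1]$. Define
\[
\gamma'(d,f)=\gamma_k(d)+\rho_k(f-\pi(d)),\qquad(d,f)\in Z_\pi,
\]
where $f-\pi(d)\in C_0((\delta,1],F_k')$ is extended by zero to $(0,1]$. By \eqref{eq:Ck}, this is a unital $^*$-homomorphism. As $\gamma'\iota=\gamma_k$, condition (a) holds for large $k$.

For (b), let $a\in\mathcal F$. The Schwarz inequality gives $\psi_k(a)\psi_k(a)^*\le\psi_k(1)$, so
\[
\|(1-p_k)\psi_k(a)\|^2\le\|(1-p_k)\psi_k(1)(1-p_k)\|\le\delta+\|\psi_k(1)-e_k\|.
\]
The same bound holds for $\psi_k(a)(1-p_k)$. Thus $y_k=p_k\psi_k(a)p_k$ satisfies $\limsup_k\|y_k-\psi_k(a)\|\le2\sqrt\delta$. The element $\rho_k(\max(t-\delta,0)\otimes y_k)$ lies in $\gamma'(Z_\pi)$ and is within $\delta$ of $\eta_k(y_k)$. By \eqref{eq:central},
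\[
\limsup_k\dist(h_ka,\gamma'(Z_\pi))\le2\sqrt\delta+\delta<\epsilon.\qedhere
\]
\end{proof}

In real rank zero, we can return to a finite dimensional algebra after each step.

\begin{lemma}\label{l:rr0}
Let $A$ be a unital $C^*$-algebra of real rank zero, let $\pi\colon D\to F$ be a unital $^*$-homomorphism between finite dimensional algebras, and let $\gamma'\colon Z_\pi\to A$ be a unital $^*$-homomorphism. For every finite $\mathcal S\subseteq Z_\pi$ and $\epsilon>0$, there is a finite dimensional $C^*$-subalgebra $D'\subseteq A$ containing $\gamma'\iota(D)$ such that $\dist(\gamma'(z),D')<\epsilon$ for $z\in\mathcal S$.
\end{lemma}
\begin{proof}
Let $\rho$ be the restriction of $\gamma'$ to $C_0((0,1])\otimes F$. The strong limits $\bar\rho(y)=\lim_l\rho(t^{1/l}\otimes y)$ define a $^*$-homomorphism $F\to A^{**}$, and $\gamma'\iota(d)\bar\rho(y)=\bar\rho(\pi(d)y)$. Write $F=\bigoplus_sM_{r_s}$ with matrix units $e^s_{jl}$, and put $a_s=\rho(t\otimes e^s_{11})$ and $H_s=\overline{a_sAa_s}$. The formula
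\[
\kappa(b\otimes e^s_{jl})=\bar\rho(e^s_{j1})\,b\,\bar\rho(e^s_{1l}),\qquad b\in H_s,
\]
defines a $^*$-homomorphism on $\bigoplus_sH_s\otimes M_{r_s}$. Its range lies in $A$, because $\bar\rho(e^s_{j1})a_s=\rho(t\otimes e^s_{j1})$. For $y\in M_{r_s}$, $f\in C_0((0,1])$ and $b\in H_s$ we have
\[
\kappa(f(a_s)\otimes y)=\rho(f\otimes y),\qquad\gamma'\iota(d)\,\kappa(b\otimes y)=\kappa(b\otimes\pi(d)y).
\]
Each $H_s$ has real rank zero \cite{BP}, so $a_s$ can be approximated by a positive contraction $a_s'\in H_s$ with finite spectrum. By the second identity,
\[
D'=\gamma'\iota(D)+\kappa\Big(\bigoplus_sC^*(a_s')\otimes M_{r_s}\Big)
\]
is a finite dimensional $C^*$-algebra. By the first, it approximately contains $\gamma'(\mathcal S)$ when the $a_s'$ are close enough to the $a_s$.
\end{proof}

The following notion is a global counterpart of the local decompositions in \cite{Wi,JW}: the subalgebras are fixed in advance.

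\begin{definition}\label{d:cover}
Unital $C^*$-subalgebras $B_0,\dots,B_n$ of a unital $C^*$-algebra $A$ form an \emph{asymptotic cover} if there are positive contractions $h_{i,m}\in A$, for $0\le i\le n$ and $m\in\mathbb N$, such that as $m\to\infty$,
\[
\sum_{i=0}^nh_{i,m}\to1,\qquad\|[h_{i,m},a]\|\to0,\qquad\dist(h_{i,m}a,B_i)\to0
\]
for all $a\in A$ and all $i$.
\end{definition}

\begin{proposition}\label{p:cover}
A unital separable $C^*$-algebra $A$ with $\dimnuc A\le n$ has an asymptotic cover $B_0,\dots,B_n$ in which each $B_i$ is a quotient of an inductive limit of blocks with unital connecting maps. If $A$ has real rank zero, the blocks can be taken to be finite dimensional.
\end{proposition}
\begin{proof}
Fix approximations as in \eqref{eq:dimnuc} with each $(\psi_k^{(i)})_k$ asymptotically order zero, and a dense sequence $(a_l)_{l\ge1}$ in $A$. We construct integers $k(1)<k(2)<\cdots$ and, for each colour $i$, which we omit from the notation, the following data for $m\ge0$:
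\begin{itemize}
\item a block $D_m$, with a dense sequence $(d_{m,l})_{l\ge1}$ and a finite subset $\mathcal E_m$;
\item unital $^*$-homomorphisms $\iota_m\colon D_m\to D_{m+1}$ and $\gamma_m\colon D_m\to A$.
\end{itemize}
They will satisfy:
\begin{enumerate}[(1)]
\item $\mathcal E_{m+1}$ contains $\iota_m(\mathcal E_m)$ and the images in $D_{m+1}$ of the $d_{j,l}$ with $j,l\le m+1$;
\item $\|\gamma_{m+1}\iota_m(d)-\gamma_m(d)\|<2^{-m-1}$ for $d\in\mathcal E_m$;
\item $\dist(h_{k(m)}a_l,\gamma_m(\mathcal E_m))<2^{-m}$ for $1\le l\le m$.
\end{enumerate}

Start with $D_0=\mathbb C$ and $\mathcal E_0=\{1\}$. Given stage $m$, apply Lemma~\ref{l:step} in each colour to $\gamma_m$, with $\mathcal E=\mathcal E_m$, $\mathcal F=\{a_1,\dots,a_{m+1}\}$ and $\epsilon=2^{-m-2}$. Choose $k(m+1)$ larger than the previous indices and large enough for all colours. Put $D_{m+1}=Z_\pi$, which is a block by Lemma~\ref{l:cylinder}, and put $\iota_m=\iota$ and $\gamma_{m+1}=\gamma'$. Then (2) holds, and we can choose $\mathcal E_{m+1}$ satisfying (1) and (3).

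If $A$ has real rank zero and $D_m$ is finite dimensional, we follow this by Lemma~\ref{l:rr0}, with the same $\epsilon$ and with $\mathcal S$ a finite set witnessing Lemma~\ref{l:step}(b). In that case we take $D_{m+1}=D'$ and $\iota_m=\gamma'\iota$, and let $\gamma_{m+1}$ be the inclusion.

By (1) and (2), the maps $\gamma_m\iota_{m-1}\cdots\iota_j$ converge pointwise as $m\to\infty$, first on the $d_{j,l}$ and hence on all of $D_j$. The limits define a unital $^*$-homomorphism $\gamma\colon\varinjlim D_m\to A$, which differs from $\gamma_m$ by at most $2^{-m}$ on $\mathcal E_m$. Let $B_i$ be the range of $\gamma$ in colour $i$, and put $h_{i,m}=h^{(i)}_{k(m)}$. By (3), $\dist(h_{i,m}a_l,B_i)\le2^{1-m}$ for $l\le m$. This gives the last condition in Definition~\ref{d:cover}. The other two follow from \eqref{eq:dimnuc} and \eqref{eq:central}.
\end{proof}

\section{Factorising unitaries}\label{S4}

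We will use the estimate
\begin{equation}\label{eq:taylor}
\Big\|e^{\ii c_0}\cdots e^{\ii c_n}-1-\ii\sum_jc_j\Big\|\le\frac12\Big(\sum_j\|c_j\|\Big)^2
\end{equation}
for self-adjoint $c_0,\dots,c_n$. It follows from Taylor's formula, since the second derivative of $s\mapsto e^{\ii sc_0}\cdots e^{\ii sc_n}$ has norm at most $(\sum_j\|c_j\|)^2$.

\begin{proposition}\label{p:product}
If $B_0,\dots,B_n$ is an asymptotic cover of $A$, then
\[
U_0(A)=U_0(B_0)\cdots U_0(B_n).
\]
Moreover, every unitary $v$ sufficiently close to $1$ is a product $g_0\cdots g_n$ with $g_i\in U_0(B_i)$ and $\|g_i-1\|\le8\|v-1\|$.
\end{proposition}
\begin{proof}
Put $K=8(n+1)^2+3$ and $\epsilon_0=1/(2K)$. Suppose that $u=g_0\cdots g_n$ with $g_i\in U_0(B_i)$, and that $v$ is a unitary with $0<\epsilon:=\|u-v\|\le\epsilon_0$. We claim that there are $g_i'\in U_0(B_i)$ with
\begin{equation}\label{eq:newton}
\|g_i'-g_i\|\le4\epsilon\quad\text{and}\quad\|g_0'\cdots g_n'-v\|\le\epsilon/2.
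\end{equation}

Write $v=ue^{\ii x}$ with $x$ self-adjoint and $\|x\|\le2\epsilon$. Put $w_i=g_{i+1}\cdots g_n$, with $w_n=1$. As $m\to\infty$, the elements $h_{i,m}w_ixw_i^*$ are asymptotically self-adjoint and their distance to $B_i$ tends to zero. Since $h_{i,m}$ asymptotically commutes with $w_i$, there are self-adjoint $b_{i,m}\in B_i$ with $\|w_i^*b_{i,m}w_i-h_{i,m}x\|\to0$. For large $m$, the elements $b_i=b_{i,m}$ and $c_i=w_i^*b_iw_i$ therefore satisfy
\[
\|b_i\|=\|c_i\|\le4\epsilon,\qquad\Big\|\sum_ic_i-x\Big\|\le\epsilon^2.
\]
Put $g_i'=g_ie^{\ii b_i}$, so that $\|g_i'-g_i\|\le4\epsilon$. As $uw_0^*=g_0$ and $w_{i-1}w_i^*=g_i$, we have
\[
g_0'\cdots g_n'=u\,e^{\ii c_0}\cdots e^{\ii c_n}.
\]
Applying \eqref{eq:taylor} to this product and to $e^{\ii x}$ gives
\[
\|g_0'\cdots g_n'-v\|\le\tfrac12\big(4(n+1)\epsilon\big)^2+\epsilon^2+\tfrac12(2\epsilon)^2=K\epsilon^2\le\epsilon/2.
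\]
This proves the claim.

Now iterate \eqref{eq:newton} with $v$ fixed, stopping if the error becomes zero. The factors form Cauchy sequences in the complete groups $U_0(B_i)$. Their limits have product $v$, and lie within $8\|u-v\|$ of the original $g_i$. Starting from $g_0=\dots=g_n=1$ gives the last assertion.

We have shown that $U_0(B_0)\cdots U_0(B_n)$ contains every unitary within $\epsilon_0$ of one of its points. This set contains $1$ and lies in the connected group $U_0(A)$, so it equals $U_0(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
Take the asymptotic cover from Proposition~\ref{p:cover}. Each $U_0(B_i)$ is amenable by Lemma~\ref{l:limit}, and Proposition~\ref{p:product} gives the factorisation. In the real rank zero case each $B_i$ is a quotient of an AF algebra, and so is AF.
\end{proof}

\begin{corollary}\label{c:O2}
The Cuntz algebra $\mathcal O_2$ contains two unital copies $B_0,B_1$ of the universal UHF algebra such that $U(\mathcal O_2)=U(B_0)\,U(B_1)$.
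\end{corollary}
\begin{proof}
The algebra $\mathcal O_2$ has nuclear dimension one \cite{WZ2} and real rank zero \cite{Zh}. Its unitary group is connected, and all its non-zero projections are equivalent \cite{Cu}. So the matrix units of a unital finite dimensional subalgebra extend to those of a unital full matrix subalgebra $M_r$. The corner cut out by a minimal projection of $M_r$ is isomorphic to $\mathcal O_2$, and so contains every matrix algebra unitally.

In the proof of Proposition~\ref{p:cover}, we can therefore enlarge each finite dimensional algebra $D_m$, as it is constructed, to a matrix algebra of size divisible by $m!$. The inductive limit is then the universal UHF algebra. This is simple, so it is isomorphic to its image $B_i$. Now apply Proposition~\ref{p:product}.
\end{proof}

\section{Sums of injective von Neumann algebras}\label{S5}

For an operator $x$ on $H$, write $\overline x$ for the corresponding operator on the conjugate Hilbert space. All tensor norms in this section are minimal. We use two results from \cite[Lemmas~2.4 and~2.2]{Ha}. The first is the Cauchy--Schwarz inequality
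\begin{equation}\label{eq:CS}
\Big\|\sum_jb_j\otimes y_j\Big\|\le\Big\|\sum_jb_j\otimes\overline{b_j}\Big\|^{1/2}\Big\|\sum_jy_j\otimes\overline{y_j}\Big\|^{1/2}.
\end{equation}
The second extends a criterion of Connes \cite{Co} for factors.

\begin{thm}[Connes, Haagerup]\label{t:CH}
A von Neumann algebra $P$ is finite and injective if and only if $\|\sum_{j=1}^mzu_j\otimes\overline{zu_j}\|=m$ for all unitaries $u_1,\dots,u_m\in P$ and all non-zero central projections $z\in P$.
\end{thm}

\begin{lemma}\label{l:estimate}
Let $M\subseteq B(H)$ be a von Neumann algebra which is the linear sum of injective von Neumann subalgebras $N_1,\dots,N_r$. There is a constant $L$ such that
\[
\Big\|\sum_{j=1}^mx_jy_j\Big\|^2\le Lm\,\Big\|\sum_{j=1}^my_j\otimes\overline{y_j}\Big\|
\]
for all $m$, all contractions $x_1,\dots,x_m\in M$ and all $y_1,\dots,y_m\in M'$.
\end{lemma}
\begin{proof}
Adjoining the unit of $M$ preserves injectivity, so we may assume that each $N_i$ contains it. By the open mapping theorem there is a constant $C$ such that every contraction in $M$ is a sum of elements of $N_1,\dots,N_r$ of norm at most $C$. Write $x_j=\sum_ib_{ij}$ in this way. As $M'\subseteq N_i'$, the inequalities \eqref{eq:semidiscrete} and \eqref{eq:CS} give
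\[
\Big\|\sum_jb_{ij}y_j\Big\|\le\Big\|\sum_jb_{ij}\otimes y_j\Big\|\le C\sqrt m\,\Big\|\sum_jy_j\otimes\overline{y_j}\Big\|^{1/2}.
\]
Sum over $i$ and take $L=r^2C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
(i) Let $M=N_1+\dots+N_r$ with each $N_i$ injective. If $z$ is a central projection of $M$, then $Mz=\sum_iN_iz$. Each $N_iz$ is isomorphic to a direct summand of $N_i$, and so is injective. We may therefore assume that $M$ is either semifinite or of type III.

In the first case put $N=M$. In the second, Takesaki's continuous decomposition \cite[Theorem~XII.1.1]{Ta} gives $M\cong N\rtimes_\theta\mathbb R$ with $N$ semifinite. In both cases it suffices to show that $N$ is injective.

Fix a faithful normal semifinite trace $\tau$ on $N$, and let $J$ be the canonical conjugation of $L^2(N,\tau)$. Let $p\in N$ be a non-zero projection with $\tau(p)<\infty$, and let $\xi\in L^2(N,\tau)$ be the unit vector given by $\tau(p)^{-1/2}p$. If $u_1,\dots,u_m$ are unitaries in $pNp$, then
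\begin{equation}\label{eq:fixed}
u_jJu_jJ\xi=\xi,\qquad j=1,\dots,m.
\end{equation}

If $M=N$, represent $M$ on $L^2(N,\tau)$ and put $x_j=u_j$ and $y_j=Ju_jJ$. Then $\|\sum_jx_jy_j\|\ge m$ by \eqref{eq:fixed}.

If $M=N\rtimes_\theta\mathbb R$, represent $M$ on $L^2(\mathbb R,L^2(N,\tau))$. It is generated there by the translations and by the operators $(\pi_\theta(x)\zeta)(s)=\theta_{-s}(x)\zeta(s)$, for $x\in N$. Put $x_j=\pi_\theta(u_j)$ and $y_j=1\otimes Ju_jJ\in M'$. For the unit vectors $\zeta_\delta=\delta^{-1/2}1_{[0,\delta]}\otimes\xi$, continuity of $\theta$ and \eqref{eq:fixed} give
\[
\langle x_jy_j\zeta_\delta,\zeta_\delta\rangle=\frac1\delta\int_0^\delta\langle\theta_{-s}(u_j)Ju_jJ\xi,\xi\rangle\,ds\to1\qquad(\delta\to0).
\]
So again $\|\sum_jx_jy_j\|\ge m$.

In either case $\|\sum_jy_j\otimes\overline{y_j}\|=\|\sum_ju_j\otimes\overline{u_j}\|$, since $\overline x\mapsto JxJ$ is a faithful representation of the conjugate algebra of $N$. Lemma~\ref{l:estimate} yields
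\[
\Big\|\sum_{j=1}^mu_j\otimes\overline{u_j}\Big\|\ge m/L,
\]
where $L$ does not depend on $m$ or on the unitaries. Applying this to the $m^l$ products $u_{j_1}\cdots u_{j_l}$, we obtain
\[
\Big\|\sum_ju_j\otimes\overline{u_j}\Big\|^l\ge\Big\|\Big(\sum_ju_j\otimes\overline{u_j}\Big)^l\Big\|\ge m^l/L.
\]
Taking $l$-th roots and letting $l\to\infty$ shows that $\|\sum_ju_j\otimes\overline{u_j}\|=m$.

This holds for every non-zero projection of finite trace, and so in particular with $p$ replaced by any non-zero central projection of $pNp$. By Theorem~\ref{t:CH}, $pNp$ is injective. The algebras $pNp+\mathbb C1$ with $\tau(p)<\infty$ form a directed family with weakly dense union in $N$. Hence $N$ is injective.

(ii) Let $A=B_1+\dots+B_r$ with each $B_i$ nuclear. The sum map $\bigoplus_iB_i\to A$ is bounded and surjective, so its second adjoint is surjective. Thus $A^{**}=\sum_iB_i^{**}$, where $B_i^{**}$ is identified with the weak closure of $B_i$ in $A^{**}$. Each $B_i^{**}$ is injective, so $A^{**}$ is injective by (i), and $A$ is nuclear.
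\end{proof}

Sums cannot be replaced by products in Theorem~\ref{ThmD}(ii).

\begin{example}\label{e:product}
Let $A$ be any unital separable properly infinite $C^*$-algebra, for instance the non-nuclear algebra $C^*_r(\mathbb F_2)\otimes\mathcal O_\infty$. Choose isometries $s_1,s_2,\dots\in A$ with orthogonal ranges and a dense sequence $(u_j)$ in $U(A)$. The algebras $B_0=C^*(s_j:j\ge1)$ and $B_1=C^*(s_ju_j:j\ge1)$ are copies of $\mathcal O_\infty$.

By the Russo--Dye theorem the convex hull of the $u_j$ is dense in the unit ball, so every $a\in A$ has the form $\sum_j\lambda_ju_j$ with $\lambda\in\ell^1$. Write $\lambda_j=\alpha_j\beta_j$ with $\alpha,\beta\in\ell^2$. Then
\[
a=\Big(\sum_j\alpha_js_j^*\Big)\Big(\sum_j\beta_js_ju_j\Big),
\]
and both series converge in norm. So every element of $A$ is a product $b_0b_1$ with $b_i\in B_i$.
\end{example}

\section{From products of groups to nuclearity}\label{S6}

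We pass from groups to algebras through the following criterion.

\begin{lemma}\label{l:criterion}
Let $A$ be a unital $C^*$-algebra, let $G_0,\dots,G_n\subseteq U(A)$ be amenable subgroups, and let $B_i$ be the $C^*$-algebra generated by $G_i$. Suppose that there is a constant $C$ such that every self-adjoint contraction in $A$ is within $1/4$ of a sum $b_0+\dots+b_n$ with $b_i\in B_i$ and $\|b_i\|\le C$. Then $A$ is nuclear.
\end{lemma}
\begin{proof}
Taking real and imaginary parts, every $a\in A$ is within $\|a\|/2$ of a sum of elements $b_i\in B_i$ of norm at most $2C\|a\|$. Applying this repeatedly to the remainder and summing the resulting series gives $A=B_0+\dots+B_n$. Each $B_i$ is nuclear by Lemma~\ref{l:nuclear}, so $A$ is nuclear by Theorem~\ref{ThmD}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Let $V_i=\{g\in G_i:\|g-1\|<1/16\}$. By separability, $G_0$ is a countable union of left translates of $V_0$, and $G_1$ is a countable union of right translates of $V_1$. So $G_0G_1$ is a countable union of two-sided translates of $V_0V_1$. As $G_0G_1$ is non-meagre, the closure of $V_0V_1$ has non-empty interior in $U(A)$. It therefore contains an open ball of $U(A)$, of some radius $r>0$, centred at a point $g_0g_1$ with $g_i\in V_i$.

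Multiply on the left by $g_0^*$ and on the right by $g_1^*$. It follows that every unitary $u$ with $\|u-1\|<r$ is a limit of products $v_0v_1$ with $v_i\in G_i$ and $\|v_i-1\|<1/8$.

Put $s=\min(r/2,1/12)$, and let $x$ be a self-adjoint contraction. Choose such $v_0,v_1$ with $\|v_0v_1-e^{\ii sx}\|\le s^2$. Then
\[
\Big\|\frac{v_0v_1-1}{\ii s}-x\Big\|\le\frac{3s}2\le\frac18.
\]
Since $v_1-v_0^*=v_0^*(v_0v_1-1)$, we get
\[
\Big\|\frac{v_1-v_0^*}{\ii s}-x\Big\|\le\frac18+\|(v_0^*-1)x\|\le\frac14.
\]
So Lemma~\ref{l:criterion} applies with $C=1/s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
(i)$\Rightarrow$(ii): Separable nuclear $\mathcal O_\infty$-stable $C^*$-algebras have nuclear dimension at most one by \cite[Theorem~A]{BGSW}, and so do unital simple separable nuclear $\mathcal Z$-stable $C^*$-algebras by \cite{CETWW}. Apply Theorem~\ref{ThmB} with $n=1$ and put $G_i=U_0(B_i)$.

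(ii)$\Rightarrow$(iii): The set $U_0(A)$ is non-empty and open in the complete metric space $U(A)$, so it is non-meagre.

(iii)$\Rightarrow$(i): This is Theorem~\ref{ThmC}.
\end{proof}

For more than two factors, we have a converse to Theorem~\ref{ThmB} for factorisations satisfying a linear estimate. By Proposition~\ref{p:product}, those constructed in Section~\ref{S4} do so.

\begin{proposition}
Let $A$ be a unital $C^*$-algebra and let $G_0,\dots,G_n\subseteq U(A)$ be amenable subgroups. Suppose that there is a constant $L$ such that every unitary $v$ sufficiently close to $1$ is a product $g_0\cdots g_n$ with $g_i\in G_i$ and $\|g_i-1\|\le L\|v-1\|$. Then $A$ is nuclear.
\end{proposition}
\begin{proof}
Let $x$ be a self-adjoint contraction, and factorise $v=e^{\ii sx}$ for small $s>0$. Expanding the product of the elements $1+(g_i-1)$ gives
\[
\Big\|v-1-\sum_i(g_i-1)\Big\|\le(1+Ls)^{n+1}-1-(n+1)Ls.
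\]
Hence $\|x-\sum_i(g_i-1)/(\ii s)\|=O(s)$, uniformly in $x$. Each summand has norm at most $L$, so Lemma~\ref{l:criterion} applies.
\end{proof}

Two questions remain.

\begin{problem}\label{p:general}
Is $U_0(A)$ a product of two amenable subgroups for every unital separable nuclear $C^*$-algebra $A$?
\end{problem}

\begin{problem}
Can $U_0(A)$ be a product of three amenable subgroups when $A$ is unital, separable and not nuclear?
\end{problem}

\end{document}
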